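\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hr}{\mathbb H}
\def\v{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Schwarz-Pick lemma and semigroups]{The Schwarz-Pick lemma and
generators of semigroups at a boundary regular fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bracci, Contreras and
D\'{\i}az-Madrigal for the infinitesimal generator of a semigroup of
holomorphic self-maps of the unit disc at a boundary regular fixed point.
It uses only the Schwarz-Pick lemma and the basic theory of ordinary
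differential equations. A single distance estimate yields both the
existence of the semigroup and the exact value of its angular derivatives.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main theorem of \cite{BCD},
which extends the Berkson-Porta formula from the Denjoy-Wolff point of a
semigroup to any of its boundary regular fixed points.

We first fix the terminology (see \cite{Abate} and \cite{Book} for
background). Let $\D$ be the unit disc and $\Hr:=\{w\in\C:\Re w>0\}$. A
{\sl semigroup} in either domain is a family $(\v_t)_{t\geq0}$ of
holomorphic self-maps, continuous in $t$ for the compact-open topology,
with $\v_0={\sf id}$ and $\v_{s+t}=\v_s\circ\v_t$. Its {\sl infinitesimal
generator} is the holomorphic function $G$ such that
$\de\v_t/\de t=G\circ\v_t$; every semigroup has one \cite{BP}. By the
standard theorems on differential equations, $G$ determines $(\v_t)$, and a
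holomorphic function $G$ is a generator as soon as all solutions of
$\dot x=G(x)$ exist for all $t\geq0$.

A point $\tau\in\de\D$ is a {\sl boundary regular fixed point} (BRFP) of a
holomorphic map $\v:\D\to\D$ if the non-tangential limit
\[
\v'(\tau):=\angle\lim_{z\to\tau}\frac{\v(z)-\tau}{z-\tau}
\]
exists and is finite. This number is then positive, and it is called the
{\sl boundary dilatation coefficient}. A BRFP of a semigroup is a BRFP of
all its elements.

In $\Hr$, the symbol $\angle\lim_{w\to\infty}$ denotes a limit within every
sector $S_K:=\{w\in\Hr:|w|\leq K\,\Re w\}$, $K\geq1$. We shall use the
classical half-plane form of the Julia-Wolff-Carath\'eodory theorem (see
\cite{LV}, \cite[\S26]{Valiron}).

\begin{theorem}[Julia-Wolff-Carath\'eodory]\label{JWC}
If $f:\Hr\to\C$ is holomorphic and $\Re f\geq0$, then
\[
\angle\lim_{w\to\infty}\frac{f(w)}{w}=c(f):=\inf_{w\in\Hr}
\frac{\Re f(w)}{\Re w}.
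\]
\end{theorem}

Let $\rho$ be the hyperbolic distance of $\Hr$, with line element
$|dw|/\Re w$. Our tool is the following comparison between a flow and a
group of dilations.

\begin{proposition}\label{comparison}
Let $\lambda\in\R$ and let $Q:\Hr\to\C$ be holomorphic with $\Re Q\geq0$.
Then $F(w):=Q(w)-\lambda w$ generates a semigroup $(\psi_t)$ in $\Hr$, and
\begin{equation}\label{estimate}
\rho\big(\psi_t(w),e^{-\lambda t}w\big)\leq
\int_0^t\frac{|Q(e^{-\lambda s}w)|}{\Re(e^{-\lambda s}w)}\,ds
\qquad(w\in\Hr,\ t\geq0).
\end{equation}
\end{proposition}

From it we deduce the whole of \cite[Thm. 1.3]{BCD}:

\begin{theorem}[Bracci-Contreras-D\'{\i}az-Madrigal]\label{main}
Fix $\tau\in\de\D$ and $\lambda\in\R$. For a holomorphic function
$G:\D\to\C$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ generates a semigroup $(\v_t)$ which has a BRFP at $\tau$,
with $\v_t'(\tau)=e^{\lambda t}$ for all $t\geq0$;
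\item[(ii)] for some holomorphic $p:\D\to\C$ satisfying $\Re p\geq0$ and
$\angle\lim_{z\to\tau}(z-\tau)p(z)=0$,
\begin{equation}\label{formula}
G(z)=(\bar\tau z-1)(z-\tau)\left[p(z)-\frac{\lambda}{2}\,
\frac{\tau+z}{\tau-z}\right]\qquad(z\in\D).
\end{equation}
\end{itemize}
Moreover, $\lambda$ and $p$ are uniquely determined by $G$ and $\tau$.
\end{theorem}

For $\lambda\leq0$ the bracket in \eqref{formula} has non-negative real
part, so \eqref{formula} is then the formula of Berkson and Porta
\cite{BP}.

In \cite{BCD}, formula \eqref{formula} comes from computing the singular
parts of the Aleksandrov-Clark measures of $\v_t$ and differentiating these
measures in $t$. For other accounts see \cite{Shoikhet} and
\cite[Ch. 12]{Book}. Measures can be avoided, and the shortest route we
know through the literature has three steps.
\begin{itemize}
\item[(a)] Julia's inequality for $\v_t$ is equivalent to an inequality for
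$G$, by differentiating and integrating in $t$ (\cite{ES},
\cite[Thm. 0.4]{JEMS}).
\item[(b)] The function \eqref{formula} is a generator, by the
Berkson-Porta criterion and the theorem that generators form a convex cone
(as in \cite{BCD}).
\item[(c)] The exact value of $\v_t'(\tau)$ is given by the theorem on
boundary null points of generators \cite[Thm. 1]{CDP}, or by combining (a)
with a separate proof that $\v_t'(\tau)$ is exponential in $t$.
\end{itemize}
Of all this we keep only the one-line differentiation in (a). Everything
else is replaced by \eqref{estimate}, which is one application of the
Schwarz-Pick lemma. The right-hand side of \eqref{estimate} is finite, and
this gives (b). When $Q(w)/w$ tends to zero at infinity so does that
right-hand side, and this gives (c).

The ideas behind \eqref{estimate} have precedents. Generators are described
as infinitesimal contractions of the hyperbolic distance in \cite{RS} and
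\cite[Thm. 0.2]{JEMS}, and this property is used to prove global existence
of solutions in \cite[\S4]{Evol}. Bounding the error of an approximate
solution by the integral of its defect is a standard device in numerical
analysis \cite[\S I.10]{HNW}. Our contribution is to apply that device to
the curve $e^{-\lambda t}w$, through an Euler step which is itself a
self-map of $\Hr$, and to read the angular derivative off the result.

Section 2 contains the passage to the half-plane and, for completeness, the
usual proof of Theorem \ref{JWC}. Proposition \ref{comparison} and Theorem
\ref{main} are proved in Section 3. In Section 4 we collect some
by-products, among them the differentiability of the Aleksandrov-Clark
measures.

\section{Angular derivatives in the right half-plane}

Fix $\tau\in\de\D$ and let $w=C(z):=(\tau+z)/(\tau-z)$. This maps $\D$
conformally onto $\Hr$, and non-tangential limits at $\tau$ become limits
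$\angle\lim_{w\to\infty}$. Given $\v_t$, $G$ and $p$ in $\D$, we put
\[
\psi_t:=C\circ\v_t\circ C^{-1},\qquad F(w):=C'(z)G(z),\qquad Q(w):=2p(z).
\]

\begin{lemma}\label{dictionary}
Conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{main} are equivalent,
respectively, to:
\begin{itemize}
\item[(i$'$)] $F$ generates a semigroup $(\psi_t)$ in $\Hr$ with
$\angle\lim_{w\to\infty}\psi_t(w)/w=e^{-\lambda t}$ for all $t\geq0$;
\item[(ii$'$)] $F(w)=Q(w)-\lambda w$, where $Q$ is holomorphic,
$\Re Q\geq0$ and $\angle\lim_{w\to\infty}Q(w)/w=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the chain rule, $G$ generates $(\v_t)$ if and only if $F$ generates
$(\psi_t)$. Since $\tau-z=2\tau/(w+1)$ and $C'(z)=2\tau/(\tau-z)^2$, we
have
\[
\frac{\v_t(z)-\tau}{z-\tau}=\frac{w+1}{\psi_t(w)+1},\qquad
(z-\tau)p(z)=-\frac{\tau\,Q(w)}{w+1},
\]
and $C'(z)(\bar\tau z-1)(z-\tau)=2$. The first identity gives the first
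equivalence, and the other two give the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JWC}]
Replacing $f(w)$ by $f(w)-c(f)w$, we may assume $c(f)=0$. We may also
assume that $f$ is not constant, so that $f(\Hr)\subset\Hr$. Let
$a,w\in\Hr$ and $r:=|w-a|/|w+\bar a|$. The Schwarz-Pick lemma gives
\[
|f(w)-f(a)|\leq r\,\big|f(w)+\overline{f(a)}\big|
\leq r\,|f(w)-f(a)|+2\,\Re f(a).
\]
Since $1-r^2=4\,\Re w\,\Re a/|w+\bar a|^2$, it follows that
\[
|f(w)-f(a)|\leq\frac{4\,\Re f(a)}{1-r^2}
=\frac{\Re f(a)}{\Re a}\cdot\frac{|w+\bar a|^2}{\Re w}.
\]
Thus $\limsup|f(w)/w|\leq K\,\Re f(a)/\Re a$ as $w\to\infty$ in $S_K$. Now
take the infimum over $a$.
\end{proof}

\section{Comparison with dilations and the representation formula}

We begin with the distance estimate.

\begin{proof}[Proof of Proposition \ref{comparison}]
Fix $w\in\Hr$. Let $x:[0,T)\to\Hr$ be the maximal solution of
$\dot x=F(x)$, $x(0)=w$, and put $a(t):=e^{-\lambda t}w$ and
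$u(t):=\rho(x(t),a(t))$. Because $\Re Q\geq0$, for every $h>0$ the function
\[
f_h(\zeta):=e^{-\lambda h}\zeta+hQ(\zeta)
\]
maps $\Hr$ into $\Hr$. For fixed $t$ and $h\to0^+$ we have
\[
x(t+h)=f_h(x(t))+o(h),\qquad f_h(a(t))=a(t+h)+hQ(a(t)).
\]
The triangle inequality therefore gives
\begin{align*}
u(t+h)&\leq o(h)+\rho\big(f_h(x(t)),f_h(a(t))\big)
+\rho\big(f_h(a(t)),a(t+h)\big)\\
&\leq o(h)+u(t)+h\,\frac{|Q(a(t))|}{\Re a(t+h)}.
\end{align*}
In the second line we applied the Schwarz-Pick lemma to $f_h$, and we
bounded the last distance by the length of the segment from $a(t+h)$ to
$f_h(a(t))$, on which the real part is at least $\Re a(t+h)$. Hence
$u'(t)\leq|Q(a(t))|/\Re a(t)$ wherever $u'$ exists. Since $u$ is locally
Lipschitz and $u(0)=0$,
\[
u(t)\leq\int_0^t\frac{|Q(a(s))|}{\Re a(s)}\,ds\qquad(0\leq t<T).
\]
If $T$ were finite, $x$ would stay within bounded hyperbolic distance of
the compact set $a([0,T])$, hence in a compact subset of $\Hr$. This
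contradicts maximality. So $T=\infty$ for every $w$, the function $F$ is a
generator, and the last display is \eqref{estimate}.
\end{proof}

Both halves of the theorem now follow.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dictionary} we may work with (i$'$) and (ii$'$).

Assume (ii$'$). By Proposition \ref{comparison}, $F$ generates a semigroup
$(\psi_t)$. Fix $t\geq0$ and let $w\to\infty$ in a sector $S_K$. The points
$\zeta=e^{-\lambda s}w$, $0\leq s\leq t$, lie in $S_K$ and tend to infinity
uniformly in $s$. The integrand in \eqref{estimate} is at most
$K|Q(\zeta)/\zeta|$, so the integral tends to $0$. Applying the isometry
$\xi\mapsto(e^{\lambda t}\xi-i\,\Im w)/\Re w$ of $\Hr$ to the two points in
\eqref{estimate}, we obtain
\[
\rho\left(1+\frac{e^{\lambda t}\psi_t(w)-w}{\Re w},\,1\right)
\longrightarrow0.
\]
Thus $e^{\lambda t}\psi_t(w)-w=o(\Re w)$, and
$\psi_t(w)/w\to e^{-\lambda t}$. This is (i$'$).

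Assume (i$'$) and put $Q(w):=F(w)+\lambda w$. By Theorem \ref{JWC},
$\Re\psi_t(w)\geq e^{-\lambda t}\,\Re w$, and therefore
\begin{equation}\label{julia}
\Re Q(w)=\lim_{t\to0^+}\frac{\Re\psi_t(w)-e^{-\lambda t}\,\Re w}{t}\geq0.
\end{equation}
Let $c:=c(Q)$. By Theorem \ref{JWC} again, the decomposition
\begin{equation}\label{shift}
F(w)=\big(Q(w)-cw\big)-(\lambda-c)w
\end{equation}
satisfies (ii$'$) with $\lambda-c$ in place of $\lambda$. The implication
already proved gives
$\angle\lim_{w\to\infty}\psi_t(w)/w=e^{-(\lambda-c)t}$. Comparing with
(i$'$), we find $c=0$, which is (ii$'$).

Finally, (ii$'$) forces $\lambda=-\angle\lim_{w\to\infty}F(w)/w$ and
$Q(w)=F(w)+\lambda w$. This proves uniqueness.
\end{proof}

\section{Final Remarks}

\noindent{\bf 1.} The other principal result of \cite{BCD}, its Proposition
1.2, is also contained in \eqref{julia}. The Aleksandrov-Clark measure
$\mu_{t,\tau}$ of $\v_t$ at $\tau$ is the positive measure on $\de\D$ whose
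Poisson integral is $\Re C(\v_t(z))$. In particular $\mu_{0,\tau}$ is the
Dirac mass $\delta_\tau$.

\begin{corollary}
Let $(\v_t)$ and $p$ be as in Theorem \ref{main}, and let $\mu$ be the
positive measure whose Poisson integral is $2\,\Re p$. Then
$(\mu_{t,\tau}-\delta_\tau)/t\to\mu-\lambda\delta_\tau$ in the
weak$^\ast$-topology as $t\to0^+$.
\end{corollary}

\begin{proof}
The Poisson integral of
$\nu_t:=(\mu_{t,\tau}-e^{-\lambda t}\delta_\tau)/t$ at $z$ is the quotient
in \eqref{julia} at $w=C(z)$. It is non-negative and tends to $2\,\Re p(z)$.
Hence $\nu_t\geq0$, and evaluation at $z=0$ shows that $\|\nu_t\|$ stays
bounded as $t\to0^+$. Since the Poisson kernels span a dense subspace of
the continuous functions on $\de\D$, we get $\nu_t\to\mu$. It remains to
add $t^{-1}(e^{-\lambda t}-1)\delta_\tau\to-\lambda\delta_\tau$.
\end{proof}

\noindent{\bf 2.} Suppose that in \eqref{formula} the holomorphic function
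$p$ is only required to satisfy $\Re p\geq0$. By Theorem \ref{JWC},
\[
\beta:=\angle\lim_{z\to\tau}\bar\tau(z-\tau)p(z)=-c(Q)\leq0.
\]
By \eqref{shift}, $G$ still generates a semigroup with a BRFP at $\tau$,
now with $\v_t'(\tau)=e^{(\lambda+\beta)t}$. This recovers
\cite[Prop. 4.2]{BCD}.

\medskip

\noindent{\bf 3.} It is observed in \cite{BCD} that \eqref{formula} writes
$G$ as the sum of a parabolic generator and, for $\lambda\neq0$, the
generator of a group of hyperbolic automorphisms. In $\Hr$ this group is
$w\mapsto e^{-\lambda t}w$, so \eqref{estimate} bounds how far the
parabolic summand can move the semigroup away from the group. The bound is
sharp: for $Q(w)=cw$ with $c\geq0$ and $w>0$, both sides equal $ct$.

\end{document}
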